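\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\Xb}{\overline X}
\newcommand{\Xt}{\widetilde X}
\newcommand{\PG}{\mathrm P\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Un}{\mathrm{U}}
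\newcommand{\SU}{\mathrm{SU}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}

\begin{document}
\title[Imaginary multiplication on threefolds over $\Q$]{Which imaginary quadratic fields act on abelian threefolds over $\Q$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e and Goodman showed that an imaginary quadratic field $\Q(\sqrt{-d})$ which is the geometric endomorphism algebra of an abelian threefold over $\Q$ has class number one. They gave examples for $d=1,2,3,7$ and asked which of the nine candidates occur. We prove that $d=11$ and $d=19$ occur, each for infinitely many Jacobians. For $d=43,67,163$ we prove that all Picard modular surfaces are of general type, whatever the order and the polarisation. Hence exactly six imaginary quadratic fields occur in two-dimensional families over $\Q(s,t)$.
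\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

In this article $M=\Q(\sqrt{-d})$ is an imaginary quadratic field, with $d$ squarefree, and $\cO$ is its ring of integers. We say that $M$ \emph{occurs over} a field $K$ of characteristic zero if there is an abelian threefold $A$ over $K$ with
$$
\End^0(A_{\bar K})\simeq M.
$$
The action of $M$ on such a threefold has signature $(2,1)$, by a theorem of Shimura; see \cite[Proposition 2.7]{FG25}.

Coleman's conjecture predicts that only finitely many algebras arise as geometric endomorphism algebras of abelian varieties of given dimension over $\Q$. Fit\'e and Goodman \cite[Corollary 1.2]{FG25} proved that if $M$ occurs over $\Q$, then it has class number one, so that
$$
d\in\{1,2,3,7,11,19,43,67,163\}.
$$
They exhibit genus $3$ curves realising $d=1,2,3,7$, those for $d=2,7$ having been found by Chidambaram in Sutherland's databases, and they ask for the true list \cite[Question 6.1]{FG25}.

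This is a question about rational points on surfaces. Let $\Lambda$ be an $\cO$-lattice in a hermitian space over $M$ of signature $(2,1)$. Its unitary group $\Un(\Lambda)$ acts on the complex $2$-ball $\B$. By a \emph{Picard modular surface for $M$} we mean the quotient of $\B$ by a subgroup of finite index of some $\Un(\Lambda)$. The question prescribes neither the endomorphism ring nor the polarisation, so all lattices $\Lambda$ are relevant to it.

\textbf{Main result.} We say that a polarised abelian variety over $\Q(s,t)$ \emph{has two moduli} if the associated rational map from $\A^2$ to the moduli space has two-dimensional image.

\begin{theorem}\label{theorem: main}
Let $M=\Q(\sqrt{-d})$ have class number one.
\begin{enumerate}[i)]
\item If $d\in\{1,2,3,7,11,19\}$, then there is a genus $3$ curve over $\Q(s,t)$ whose Jacobian has two moduli and geometric endomorphism ring $\cO$. There are infinitely many genus $3$ curves $C$ over $\Q$, pairwise nonisomorphic over $\Qbar$, such that
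$$
\End(\Jac(C)_\Qbar)\simeq \cO .
$$
\item If $d\in\{43,67,163\}$, then every Picard modular surface for $M$ is of general type.
\end{enumerate}
\end{theorem}

In particular, $\Q(\sqrt{-11})$ and $\Q(\sqrt{-19})$ occur over $\Q$. Part $i)$ comes from a more precise statement, Theorem \ref{theorem: unirational}. The moduli space of principally polarised threefolds with multiplication by $\cO$ is rational over $\Q$ for $d=2,7,11$, and it is birational over $\Q$ to a cubic surface with a rational point for $d=19$.

\textbf{Applications.} Together with the theorem of Fit\'e and Goodman, Theorem \ref{theorem: main} gives a complete answer to their question for two-dimensional families.

\begin{corollary}\label{corollary: six}
Let $M=\Q(\sqrt{-d})$ be any imaginary quadratic field. There is an abelian threefold over $\Q(s,t)$ with two moduli and geometric endomorphism algebra $M$ if and only if $d\in\{1,2,3,7,11,19\}$.
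\end{corollary}

The Bombieri--Lang conjecture asserts that the rational points on a surface of general type are not Zariski dense. Granting it, these six fields are also the only ones for which the threefolds over $\Q$ with geometric endomorphism algebra $M$ are Zariski dense in some Picard modular surface.

We do not settle \cite[Question 6.1]{FG25} in full. For $d=43,67,163$, our results leave open the existence of isolated examples and of one-parameter families.

The method of proof of part $i)$, which is to compute self-intersections of modular curves and blow them down, goes back to Hirzebruch's work on Hilbert modular surfaces \cite{Hir73}. Elkies and Kumar \cite{EK14} treated the analogous problem over $\Q$, for abelian surfaces with real multiplication, by finding equations. We use neither equations nor machine computation. Over $\C$, the invariants of the Picard modular surface of a self-dual lattice were computed by Holzapfel and Feustel; see \cite{Hol98}, and \cite{Dza14} for its congruence covers. We claim no novelty for the complex geometry of that surface. The new points are the results over $\Q$ and the uniform treatment of all lattices in part $ii)$. For other recent work on the arithmetic of these threefolds, see \cite{DR25} and \cite{FP26}.

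\textbf{Outline of the article.} In \S\ref{section: preliminaries}, we set up the intersection theory of Picard modular surfaces, their models over $\Q$, and a specialisation lemma. In \S\ref{section: case i}, we prove part $i)$ of Theorem \ref{theorem: main} by studying the curve of those threefolds that have a CM elliptic curve as a direct factor. In \S\ref{section: case ii}, we prove part $ii)$. We reduce to an explicit infinite list of lattices, and bound the contributions of the cusp, the reflections and the singular points to the canonical class, uniformly along the list. In \S\ref{section: Q}, we deduce Corollary \ref{corollary: six}.

\textbf{Notation and terminology.} We fix an embedding $M\subseteq\C$, write $-D$ for the discriminant of $M$, and put $\delta=\sqrt{-D}$. Thus $\alpha-\bar\alpha\in\delta\Z$ for all $\alpha\in\cO$. Hermitian forms are denoted by $h$ and are linear in the first variable. The \emph{norm} of a vector $r$ is $h(r,r)$, and $\langle m_1,\dots,m_k\rangle$ is the lattice with an orthogonal basis of norms $m_1,\dots,m_k$. A subscript $q$ denotes completion at the rational prime $q$. The \emph{area} of a Fuchsian group is minus its orbifold Euler characteristic, so that $\mathrm{PSL}_2(\Z)$ has area $1/6$. A $(-k)$-curve is a smooth curve of genus $0$ and self-intersection $-k$.

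\section{Preliminaries}\label{section: preliminaries}

Except in Lemma \ref{lemma: specialisation}, we assume in this section that $M$ has class number one and that $D\geq 7$. In particular $\cO^\times=\{\pm1\}$.

\subsection*{Intersection numbers.} Let $\Lambda$ be a lattice in a hermitian space $V$ of signature $(2,1)$, and let $\B$ be the ball of negative lines in $V_\C=V\otimes_M\C$. Put
$$
\Gamma=\Un(\Lambda),\qquad \PG=\Gamma/\{\pm1\}\simeq\SU(\Lambda),\qquad X=X(\Lambda)=\PG\backslash\B,
$$
and let $e$ be the orbifold Euler characteristic of $\PG\backslash \B$.

Choose a neat normal subgroup of $\PG$, of finite index $N$. The toroidal compactification $Y$ of its quotient is smooth, and its boundary $T_Y$ is a disjoint union of elliptic curves. Let $\pi\colon Y\to\Xb$ be the quotient by the covering group. Let $T=\Xb\setminus X$ be the reduced boundary, and let $\Xt\to\Xb$ be the minimal resolution. The tautological line bundle on $\B$ defines a nef $\Q$-divisor class $L$ on $Y$ and on $\Xb$. It satisfies
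\begin{equation}\label{equation: proportionality}
K_Y+T_Y=3L,\qquad L\cdot T_Y=0,\qquad (K_Y+T_Y)^2=3Ne;
\end{equation}
see \cite{Mum77} and \cite{Hol98}.

We recall the structure at a cusp. Choose a basis $e_1,e_2,e_3$ of $V$ such that $e_1$ spans the cusp and
\begin{equation}\label{equation: form}
h(x,x)=x_1\bar x_3+x_3\bar x_1+h(e_2,e_2)|x_2|^2.
\end{equation}
The quotient of a horoball by the unipotent part of the stabiliser of the cusp is a punctured disc bundle over an elliptic curve with coordinate $w=x_2/x_3$. One compactifies by adding the zero section. The stabiliser acts by units of $\cO$ on the graded pieces of the flag $Me_1\subset e_1^\perp\subset V$. So, modulo $\pm1$ and its unipotent part, it has order at most $2$, and a nontrivial element acts by $-1$ on $dw$. Hence the singular points of $\Xb$ on $T$ are of type $A_1$.

For $r\in V$ of positive norm, consider the reflection and the disc
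$$
s_r(x)=x-2\frac{h(x,r)}{h(r,r)}\,r,\qquad \DD_r=\{z\in\B: z\perp r\}.
$$
We call $r$ a \emph{root} if it is a primitive vector of $\Lambda$ and $s_r\in\Gamma$. An element of $\Gamma\setminus\{\pm 1\}$ fixing a curve of $\B$ pointwise has finite order and a double eigenvalue. Its eigenvalues therefore lie in $M$, so it is $\pm s_r$ for a root $r$.

For a root $r$, let $\Delta_r$ be the Fuchsian group induced on $\DD_r$ by the stabiliser of $r$ in $\Gamma$. Let $a_r$ be its area, and let $F_r\subset\Xb$ be the closure of the image of $\DD_r$. Put
$$
R=\sum_r F_r,\qquad a=\sum_r a_r,
$$
where $r$ runs over the $\Gamma$-orbits of roots.

\begin{lemma}\label{lemma: intersection}
The following hold on $\Xb$.
\begin{enumerate}[i)]
\item $K_{\Xb}=3L-T-\frac12R$, $\ L\cdot T=0$, and $3L^2=e$.
\item The curve $F_r$ meets $T$ once for each cusp of $\Delta_r$, transversally and at smooth points of $\Xb$.
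\item Let $n_z$ be the number of $\Gamma$-translates of $\DD_r$ through $z\in\B$. Then
$$
L\cdot F_r=\frac{a_r}2,\qquad F_r^2=-a_r+4\sum_{z\in\PG\backslash\B}\frac{n_z(n_z-1)}{|\PG_z|}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the boundary, the branch curve of $\pi$ is $R$, with ramification index $2$. Thus $\pi^*(K_{\Xb}+T+\frac12R)=K_Y+T_Y$, and $i)$ follows from \eqref{equation: proportionality}.

At a cusp of $\Delta_r$ we may take $e_2=r$. Then $\DD_r$ is given by $w=0$, and $s_r$ changes the sign of $w$ and fixes the fibre coordinate. This gives $ii)$.

Write $\pi^*F_r=2F'$. The map $F'\to F_r$ has degree $N/2$. On the normalisation $C$ of a component of $F'$ we have $\deg K_C+T_Y\cdot C=2L\cdot C$. Hence $L\cdot F'=Na_r/4$, which gives the first formula of $iii)$. By \eqref{equation: proportionality}, the normal bundle of $C$ has degree $\deg K_C-K_Y\cdot C=-L\cdot C$. Distinct branches of $F'$ meet transversally, and they do not meet on $T_Y$. Therefore
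$$
(F')^2=-\frac{Na_r}{4}+\sum_z \frac{N}{|\PG_z|}\,n_z(n_z-1).
$$
The second formula follows, since $F_r^2=4(F')^2/N$.
\end{proof}

\subsection*{Models over $\Q$.} For $z\in\B$, let $A_z$ be the torus $V_\C/\Lambda$ with the complex structure that is $i$ on $z^\perp$ and $-i$ on $z$. It carries an action of $\cO$ of signature $(2,1)$. If $\Lambda$ is self-dual, then $\Tr_{M/\Q}(h/\delta)$ defines a principal polarisation of $A_z$.

\begin{lemma}\label{lemma: model}
Let $\Lambda=\langle1,1,-1\rangle$, and let $r$ be its first basis vector, which is a root. The surfaces $X$, $\Xb$, $\Xt$ have compatible models over $\Q$ with the following properties.
\begin{enumerate}[i)]
\item The curve $F_r$ is defined over $\Q$.
\item Over a dense open subset of $X$ there is a principally polarised abelian scheme, defined over $\Q$, whose fibre at the class of $z$ is $A_z$.
\end{enumerate}
\end{lemma}

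\begin{proof}
For a $\Q$-scheme $S$, let $\cM(S)$ be the groupoid of principally polarised abelian schemes $A/S$ of relative dimension $3$, with a ring homomorphism $\iota\colon\cO\to\End(A_{S\otimes M})$ subject to two conditions. First, both the Rosati involution and the nontrivial automorphism of $M/\Q$, acting on $S\otimes M$, send $\iota(\alpha)$ to $\iota(\bar\alpha)$. Second, $\iota(\alpha)$ has characteristic polynomial $(x-\alpha)^2(x-\bar\alpha)$ on the Lie algebra. The base change of $\cM$ to $M$ is the usual smooth Deligne--Mumford stack of \cite{KR14}. The map $z\mapsto A_z$ identifies $X$ with a connected component of the coarse space of $\cM_\C$.

An element $\sigma\in\Aut(\C)$ acts on $\cM(\C)$ by $(A,\iota)\mapsto({}^\sigma\! A,{}^\sigma\iota\circ\sigma^{-1})$. Since $M$ has class number one, the elliptic curve $E=\C/\cO$ with its natural action of $\cO$ is fixed by the analogous operation. Let $z_0$ be the line spanned by the third basis vector of $\Lambda$. Then $A_{z_0}=E^3$, with $\alpha$ acting by $(\alpha,\alpha,\bar\alpha)$, so its class $x_0$ is fixed by $\Aut(\C)$. Hence the component $X$ is defined over $\Q$.

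The threefolds that have $E$ as a direct factor, compatibly with the polarisations and the actions of $\cO$, form an $\Aut(\C)$-stable subset of $X$. Its closure is the union of the curves $F_{r'}$ with $r'$ of norm $1$. The vectors of norm $1$ orthogonal to $z_0$ form a single orbit. So $F_r$ is the only one of these curves through $x_0$, and it is defined over $\Q$.

To descend $\Xb$, consider the cover of $X$ parametrising bases of $A[3]$. Its Baily--Borel compactification is the normalisation of the Satake compactification of $\mathcal A_3$ in this cover, and is defined over $\Q$. So is the minimal resolution, which is the toroidal compactification. The quotient of the latter by $\GL_6(\F_3)$ is $\Xb$. Thus $\Xb$ and $\Xt$ are defined over $\Q$.

For $ii)$ we use that the dimension is odd, as in \cite{Shi72}. Let $U\subseteq X$ be a dense open subset over which all objects have automorphism group $\{\pm1\}$. The automorphism $-1$ acts by $-1$ on $\omega=\wedge^3H^0(A,\Omega^1)$, so $\omega^{\otimes2}$ descends to $U$. After shrinking $U$, choose a trivialisation $\xi$ of it over $\Q$. Consider the objects of $\cM$ over $U$ equipped with a section $\eta$ of $\omega$ such that $\eta^2=\xi$. They have no nontrivial automorphisms, and the two choices of $\eta$ give isomorphic objects. So their stack is isomorphic to $U$, which therefore carries the required family.
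\end{proof}

\subsection*{Specialisation.} Here $M$ is any imaginary quadratic field.

\begin{lemma}\label{lemma: specialisation}
Let $A$ be a polarised abelian scheme of relative dimension $3$ over a dense open subset $U\subseteq\A^2_\Q$, with two moduli. Suppose that its geometric generic fibre has multiplication by $M$ of signature $(2,1)$, on which the Rosati involution induces conjugation. Then:
\begin{enumerate}[i)]
\item $U_\C$ dominates a Picard modular surface for $M$.
\item The geometric endomorphism algebra of $A_u$ is $M$ for a Zariski dense set of $u\in U(\Q)$, and hence also for the generic point of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a connected finite \'etale cover $U'$ of $U_\C$, the action of $M$ and a level $3$ structure are defined. The first rational homology of a fibre is a hermitian space $V$ of signature $(2,1)$, and the monodromy of $U'$ preserves the $\cO$-lattice $\Lambda$ generated by the integral homology. The period map from $U'$ to the corresponding finite cover of $X(\Lambda)$ is algebraic by \cite{Bor72}. It is dominant because $A$ has two moduli. Hence the monodromy group of $U'$ has finite index in $\Un(\Lambda)$. By Borel's density theorem, each of its subgroups of finite index has commutant $M$ in $\End_\Q(V)$.

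Fix a prime $\ell$. By \cite[\S10.6]{Ser97}, for all $u\in U(\Q)$ outside a thin set, the Galois image on $V_\ell(A_u)$ equals the image of $\pi_1(U)$. Any geometric endomorphism of $A_u$ commutes with an open subgroup of this image, so it lies in $M\otimes\Q_\ell$. This proves $ii)$.

Finally, $\pi_1(U_\C)$ acts on the generic geometric endomorphism algebra $M$. It preserves the signature, so it acts trivially. The period map thus descends to $U_\C\to X(\Lambda)$, which proves $i)$.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}: case $i)$}\label{section: case i}

Until the last proof of this section we assume that $d\in\{2,7,11,19\}$, so that $D\in\{8,7,11,19\}$. We take $\Lambda$, $r$ and $z_0$ as in Lemma \ref{lemma: model} and its proof, and write
$$
\Lambda=\cO r\oplus\Lambda',\qquad \Lambda'=\langle1,-1\rangle,\qquad \Delta=\Delta_r=\Un(\Lambda')/\{\pm1\}.
$$
The elements of $\Un(\Lambda')$ of determinant $1$ and $-1$ are respectively
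\begin{equation}\label{equation: U11}
\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\alpha&-\beta\\ \bar\beta&-\bar\alpha\end{pmatrix},
\qquad \alpha,\beta\in\cO,\quad |\alpha|^2-|\beta|^2=1.
\end{equation}
For $k=2,3$, let $\nu_k$ be the number of elliptic points of $\Delta\backslash\DD_r$ of order $k$ whose stabiliser consists of elements of determinant $1$.

\begin{lemma}\label{lemma: fuchsian}
If $D$ is odd, then $\Delta$ is conjugate to the Fricke group $\Gamma_0^+(D)$. If $D=8$, then $\SU(\Lambda')$ is conjugate to a subgroup of index $2$ of $\Gamma_0(2)$, and $a_r=1/2$.
\end{lemma}

\begin{proof}
Suppose that $D$ is odd. The trace $\cO\to\Z$ is surjective, so $\Lambda'$ has a basis of isotropic vectors $f_1,f_2$ with $h(f_1,f_2)=1$. In this basis,
\begin{equation}\label{equation: Gamma0}
\SU(\Lambda')=\left\{\begin{pmatrix}x&y\delta\\ u\delta&v\end{pmatrix}: x,y,u,v\in\Z,\ xv+Dyu=1\right\},
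\end{equation}
which is conjugate to $\Gamma_0(D)$. By \eqref{equation: U11}, its image has index $2$ in $\Delta$. Since $D$ is prime, the normaliser of $\Gamma_0(D)$ is the Fricke group, and the first assertion follows.

Suppose that $D=8$. Write $\alpha=x+y\sqrt{-2}$ and $\beta=u+v\sqrt{-2}$, and send the first matrix of \eqref{equation: U11} to
$$
\begin{pmatrix}x+u&y-v\\-2(y+v)&x-u\end{pmatrix}.
$$
This is the restriction of an isomorphism of quaternion algebras. It identifies $\SU(\Lambda')$ with the group of $(g_{ij})\in\Gamma_0(2)$ such that $g_{12}\equiv g_{21}/2\pmod 2$. That group contains $-1$ and has index $6$ in $\SL_2(\Z)$. It therefore has area $1$, and $\Delta$ has area $1/2$.
\end{proof}

\begin{proposition}\label{proposition: F}
The strict transform $F\subset\Xt$ of $F_r$ is a smooth curve of genus $0$ which meets the boundary in exactly one point. We have $F^2=0$ if $d=2,7,11$, and $F^2=-1$ if $d=19$.
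\end{proposition}

\begin{proof}
We first describe $X$ near the image of a point $z\in\DD_r$. The form $h$ is positive definite on $z^\perp$. By the Cauchy--Schwarz inequality, two nonproportional vectors of norm $1$ in $\Lambda\cap z^\perp$ are orthogonal.

Suppose that there are two such vectors. Their orthogonal complement in $\Lambda$ is $\langle-1\rangle$, so $z$ is $\Gamma$-equivalent to $z_0$. The group $\PG_{z_0}$ has order $8$, and acts by signed permutations of local coordinates $(u,v)$. The quotient is smooth, with coordinates $u^2+v^2$ and $u^2v^2$, and $F_r$ is the smooth curve $u^2v^2=0$. Here $n_z=2$, while $n_z\leq1$ at all points not equivalent to $z_0$. Lemma \ref{lemma: intersection} gives
$$
F_r^2=1-a_r.
$$

Now suppose that $\pm r$ are the only such vectors. Then $\PG_z$ is identified with the stabiliser $G$ of $z$ in $\Un(\Lambda')$, and $G/\{\pm1\}$ is cyclic. Let $g\in G$ map to a generator. Let $\chi$ and $\chi'$ be its eigenvalues on $z$ and on the orthogonal line in $r^\perp$. There are local coordinates $(u,v)$ in which $\DD_r$ is $u=0$, the element $-1\in G$ acts by $(-1,1)$, and $g$ acts by $(\chi^{-1},\chi'/\chi)$.

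If $\det g=-1$, then by \eqref{equation: U11} the trace of $g$ lies in $\delta\Z$. It has absolute value at most $2$, so it vanishes, and $\{\chi,\chi'\}=\{1,-1\}$. Then $X$ has local coordinates $(u^2,v^2)$, and both $X$ and $F_r$ are smooth.

If $\det g=1$, then $g$ acts on $(u^2,v)$ by the scalar $\chi^{-2}$, which has order $k\leq3$. For $k>1$, the resolution of this point is a single $(-k)$-curve. The curve $F$ is smooth there and meets it transversally, and passing from $F_r$ to $F$ lowers the self-intersection by $1/k$.

Together with Lemma \ref{lemma: intersection} $ii)$, this shows that $F$ is the smooth compactification of $\Delta\backslash\DD_r$, and that
\begin{equation}\label{equation: F squared}
F^2=1-a_r-\frac{\nu_2}2-\frac{\nu_3}3.
\end{equation}

For $D=7,11,19$, the curve $X_0^+(D)$ has genus $0$ and one cusp, and $a_r=(D+1)/12$. The group $\Gamma_0(D)$ has no elliptic point of order $2$, and has $1+\big(\frac{-3}{D}\big)$ of order $3$. The Fricke involution does not fix the latter, since we saw that an elliptic element of determinant $-1$ has order $2$.

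For $D=8$ we have $\nu_3=0$, as $\Gamma_0(2)$ has no element of order $3$. Since $F^2$ is an integer, \eqref{equation: F squared} shows that $\nu_2$ is odd. Let $\gamma$ be the genus of $F$, and let $\kappa\geq1$ be the number of cusps. Counting also the elliptic point $z_0$, the Gauss--Bonnet formula gives
$$
\frac12=a_r\geq 2\gamma-2+\kappa+\frac12+\frac{\nu_2}2.
$$
Hence $\gamma=0$ and $\kappa=\nu_2=1$. The resulting values of \eqref{equation: F squared} are listed in Table \ref{table: F}.
\end{proof}

\begin{table}[ht]
\setlength{\tabcolsep}{10pt}
\begin{tabular}{rrrrr}
$d$ & $a_r$ & $\nu_2$ & $\nu_3$ & $F^2$\\\midrule
2 & $1/2$ & 1 & 0 & $0$\\
7 & $2/3$ & 0 & 1 & $0$\\
11 & $1$ & 0 & 0 & $0$\\
19 & $5/3$ & 0 & 1 & $-1$\\
\bottomrule
\end{tabular}
\bigskip
\caption{Invariants of the curve $F$.}\label{table: F}
\end{table}

Let $B\subset\Xt$ be the strict transform of the component of $T$ that meets $F_r$. It is the quotient of an elliptic curve by $w\mapsto-w$, so it is smooth of genus $0$, and $B\cdot F=1$. By Lemma \ref{lemma: model} and Proposition \ref{proposition: F}, the curves $F$ and $B$ are defined over $\Q$, and $B\cap F$ is a rational point.

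\begin{lemma}\label{lemma: cusp 19}
Let $d=19$. Then $B$ is a $(-2)$-curve. It meets exactly three exceptional curves $C_1,C_2,C_3$ of $\Xt\to\Xb$. These are disjoint $(-2)$-curves with $C_i\cdot B=1$ and $C_i\cdot F=0$.
\end{lemma}

\begin{proof}
As in the proof of Lemma \ref{lemma: fuchsian}, the lattice $\Lambda$ has a basis $e_1,e_2=r,e_3$ in which $h$ is given by \eqref{equation: form}. The unipotent isometries fixing $e_1$ are
\begin{equation}\label{equation: Heisenberg}
(x_1,x_2,x_3)\mapsto(x_1-\bar bx_2+\tau x_3,\ x_2+bx_3,\ x_3),\qquad \tau+\bar\tau=-|b|^2.
\end{equation}
Those in $\Gamma$ have $b,\tau\in\cO$, and every $b\in\cO$ occurs. The central ones have $b=0$ and $\tau\in\delta\Z$. The commutators, for which $\tau=\pm(b\bar b'-\bar bb')$, generate the same group. In general, the boundary elliptic curve has self-intersection equal to minus the index of the commutator subgroup in the centre \cite{Hol98}. So here it is $\C/\cO$, with self-intersection $-1$, and its image in $\Xb$ has self-intersection $-1/2$.

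The involution $s_r$ has four fixed points on $\C/\cO$. Each of them either is isolated, and gives an $A_1$ singularity, or lies on the closure of the image of $\DD_{r'}$ for a root $r'=(x_1,x_2,0)$. Since $\Lambda$ is self-dual, the norm $|x_2|^2$ of such a root divides $2$. But $2$ is inert in $M$, so $x_2=\pm1$, and $\DD_{r'}$ is given by $w=\mp\bar x_1\in\cO$. Hence the three nonzero fixed points give $A_1$ singularities. Resolving them, we obtain the curves $C_i$ and $B^2=-1/2-3/2=-2$.
\end{proof}

\begin{theorem}\label{theorem: unirational}
If $d=2,7,11$, then $X$ is rational over $\Q$. If $d=19$, then $X$ is birational over $\Q$ to a cubic surface with at worst rational double points, and it is unirational over $\Q$.
\end{theorem}

\begin{proof}
Suppose that $d=2,7,11$. A smooth genus $0$ curve of self-intersection $0$ is a fibre of a ruling, so $F$ is a fibre of a ruling of $\Xt_\Qbar$. The curve $B$ is a section. Hence the base has genus $0$ and the ruling is given by the pencil $|F|$, which is defined over $\Q$. Thus $\Xt$ is a conic bundle over $\PP^1_\Q$ with a section defined over $\Q$, and it is rational.

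Suppose that $d=19$. The divisor
$$
H=C_1+C_2+C_3+3B+3F
$$
is defined over $\Q$. Write $K$ for the canonical class. Proposition \ref{proposition: F} and Lemma \ref{lemma: cusp 19} give
$$
H\cdot C_i=1,\qquad H\cdot B=H\cdot F=0,\qquad H^2=3,\qquad K\cdot H=-3.
$$
So $H$ is nef and big, and $K\cdot H<0$ forces $p_g=0$. The Albanese map contracts the components of $H$, which are rational. As $H^2>0$, it is constant by the Hodge index theorem. Therefore $\chi(\cO_{\Xt})=1$. Since $h^2(K+H)=h^0(-H)=0$, the Riemann--Roch theorem yields
$$
h^0(K+H)\geq 1+\tfrac12(K+H)\cdot H=1.
$$

Take $Z\in|K+H|$, so that $Z\cdot H=0$. If $Z\neq0$, then $K\cdot Z=Z^2<0$ by the Hodge index theorem. Some geometric component $C$ of $Z$ then has $K\cdot C<0$ and $H\cdot C=0$, so it is a $(-1)$-curve. Its Galois conjugates are pairwise disjoint, because the intersection form is negative definite on $H^\perp$. We contract them over $\Q$. The divisor $H$ descends to a nef divisor with the same values of $H^2$ and $K\cdot H$, so we can repeat the argument.

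After finitely many steps we reach a smooth surface over $\Q$ on which $-K=H$ is nef and big with $K^2=3$. Its anticanonical model is a cubic surface with at worst rational double points, and in particular it is not a cone. The image of $B\cap F$ is a rational point on it. By a theorem of Koll\'ar \cite{Kol02}, extending one of Segre, a geometrically irreducible cubic surface over a perfect field which is not a cone and has a rational point is unirational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main} $i)$]
For $d=1$ and $d=3$ we take the classical families
$$
y^2=x^7+sx^5+tx^3+x\qquad\text{and}\qquad y^3=x^4+sx^2+tx+1.
$$
The automorphisms $(x,y)\mapsto(-x,iy)$ and $(x,y)\mapsto(x,\zeta_3y)$ give actions of $\cO$ of signature $(2,1)$ on their Jacobians. These have two moduli by Torelli's theorem, since the configuration of branch points determines $(s,t)$ up to finitely many choices.

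For $d=2,7,11,19$, Theorem \ref{theorem: unirational} provides a dominant rational map from $\A^2_\Q$ to $X$. Pulling back the family of Lemma \ref{lemma: model}, we obtain a principally polarised threefold $A$ over $\Q(s,t)$, with two moduli and a geometric action of $\cO$. By Lemma \ref{lemma: specialisation}, it is geometrically simple. It is therefore geometrically a Jacobian \cite{OU73}, and by \cite{Ser01} a quadratic twist of $A$ is the Jacobian of a genus $3$ curve over $\Q(s,t)$.

In all six cases, Lemma \ref{lemma: specialisation} shows that the geometric endomorphism algebra of the Jacobian is $M$, both generically and at a Zariski dense set of rational points. The geometric endomorphism ring contains $\cO$, so it equals $\cO$. As the family has two moduli, these specialisations fall into infinitely many $\Qbar$-isomorphism classes.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}: case $ii)$}\label{section: case ii}

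In this section $D=d\in\{43,67,163\}$. Thus $D$ is the only ramified prime, and $2$ is inert. We use freely the classification of hermitian lattices over local fields by their Jordan decompositions \cite{Jac62}.

We shall also use the following consequence of strong approximation. Let $W$ be an indefinite hermitian space over $M$, and let $\cK\subset\Un(W)(\A_f)$ be a compact open subgroup. Write $\widehat\cO^1$ for the group of elements of norm one in $\cO\otimes\widehat\Z$. As $M$ has class number one, the determinant induces a bijection
\begin{equation}\label{equation: strong approximation}
\Un(W)(\Q)\backslash\Un(W)(\A_f)/\cK\ \simeq\ \widehat\cO^1/\pm\det\cK .
\end{equation}
Moreover, if $-1\in\det\cK$, then $\Un(W)(\Q)\cap\cK$ contains an element of determinant $-1$.

\subsection*{The lattices.} Let $V=M^3$, with the form \eqref{equation: form} and $h(e_2,e_2)=1$. For a squarefree product $n\geq1$ of inert primes and for $\epsilon\in\{0,1\}$, put
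$$
\Lambda_{n,\epsilon}=n\delta^\epsilon\cO e_1\oplus\cO e_2\oplus\cO e_3.
$$

\begin{lemma}\label{lemma: lattices}
Every Picard modular surface for $M$ is a finite cover of $X(\Lambda_{n,\epsilon})$ for some $n$ and $\epsilon$. For $\Lambda=\Lambda_{n,\epsilon}$ we have
$$
e>\frac{nD^{5/2}}{1173},\qquad T^2=-\frac{nD^\epsilon}2.
$$
\end{lemma}

\begin{proof}
Hermitian spaces over $M$ are classified by signature and determinant. In odd dimension the determinant can be adjusted by scaling the form, so it suffices to consider lattices $\Lambda$ in $V$.

At a split prime $q$, the compact group $\Un(\Lambda_q)$ preserves a self-dual lattice. At a nonsplit prime it fixes a vertex of the Bruhat--Tits tree. There are two orbits of vertices, represented by $\cO_q^3$ and by $\varpi\cO_qe_1\oplus\cO_qe_2\oplus\cO_qe_3$, where $\varpi$ is a uniformiser \cite{Tit79}. Hence $\Un(\Lambda)$ preserves a lattice in the genus of some $\Lambda_{n,\epsilon}$. Let $\cK$ be the stabiliser of $\Lambda_{n,\epsilon}$ in $\Un(V)(\A_f)$. It contains $\diag(1,u,1)$ for all $u\in\widehat\cO^1$, so by \eqref{equation: strong approximation} this genus has one class. The first assertion follows.

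Let $\chi_M$ be the quadratic character of $M$. For $\Lambda_{1,0}$, Holzapfel's volume formula \cite{Hol98}, which is also a case of \cite{Pra89}, reads
$$
e=\frac{D^{5/2}}{32\pi^3}\,L(3,\chi_M).
$$
At an inert prime $q$, the self-dual vertices of the tree have valence $q^3+1$ and the others have valence $q+1$. At $D$, all vertices have valence $D+1$. The stabiliser of a vertex in $\SU(V)(\Q_q)$ acts transitively on the edges at that vertex. So by strong approximation, passing from $\Lambda_{1,0}$ to $\Lambda_{n,\epsilon}$ multiplies $e$ by $\prod_{q\mid n}(q^2-q+1)\geq n$. The bound for $e$ now follows from
$$
L(3,\chi_M)\geq\zeta(6)/\zeta(3)>0.8463,\qquad 32\pi^3<992.3 .
$$

All vertices of these trees are special. The Iwasawa decomposition thus gives $\Un(V)(\A_f)=P(\A_f)\cK$, where $P$ is the stabiliser of $Me_1$. Since $\cK$ contains the maximal compact subgroup of the diagonal torus and $M$ has class number one, there is a single cusp. The transformation \eqref{equation: Heisenberg} preserves $\Lambda_{n,\epsilon}$ if and only if $b,\tau\in n\delta^\epsilon\cO$, and every such $b$ occurs. The centre is given by $\tau\in n\delta\Z$, and the commutator subgroup by $\tau\in n^2D^\epsilon\delta\Z$. So the boundary elliptic curve has self-intersection $-nD^\epsilon$. Dividing by $s_{e_2}\in\Gamma$ gives the value of $T^2$.
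\end{proof}

From now on $\Lambda=\Lambda_{n,\epsilon}$.

\subsection*{The singular points.} Let $\nu$ be the number of singular points of $\Xb$ that are not rational double points.

\begin{lemma}\label{lemma: singularities}
Each of these $\nu$ points is resolved by a single $(-3)$-curve, and is the image of an elliptic point of order $3$ of $\Delta_r$ for some root $r$. In particular,
$$
K_{\Xt}^2=K_{\Xb}^2-\nu/3 .
$$
\end{lemma}

\begin{proof}
We have seen that the singular points on $T$ are of type $A_1$. Let $z\in\B$, and let $\chi$ be the character by which $\Gamma_z$ acts on the line $z$. An eigenvalue of an element of $\Gamma_z$ is a root of unity of degree at most $3$ over $M$. Since $D\geq43$ is prime, its order lies in $\{1,2,3,4,6\}$, and the characteristic polynomial of the element has rational coefficients.

Suppose that $\chi$ is real. Then $\PG_z\simeq\ker\chi$, which acts on the tangent space $\Hom(z,z^\perp)$ with rational characteristic polynomials. An element of determinant $-1$ is then a reflection. So this group either lies in $\SL_2(\C)$ or is generated by reflections. The quotient is smooth or a rational double point.

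Suppose that $\chi(g)$ is not real for some $g\in\Gamma_z$. Then $g$ has distinct eigenvalues $\chi(g)$, $\overline{\chi(g)}$ and $\pm1$. Its eigenlines are $z$, the Galois conjugate $z'$ of $z$ over $M$, and a line spanned by a primitive vector $r\in\Lambda$ of positive norm. Every element of $\Gamma_z$ preserves these three lines. We may therefore identify $\PG_z$ with the subgroup of $\Gamma_z$ fixing $r$. It acts on $z'$ by $\chi^{-1}$, so it is cyclic of order $3$, $4$ or $6$, and it acts on the tangent space by $(\chi^{-1},\chi^{-2})$.

Orders $3$ and $4$ give singularities of types $A_2$ and $A_1$. If the order is $6$, then the group contains $-s_r$. So $r$ is a root, and $z$ is an elliptic point of order $3$ of $\Delta_r$. After dividing by this reflection, a generator acts by a scalar of order $3$. The resolution is then a $(-3)$-curve, whose discrepancy is $-1/3$.
\end{proof}

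\subsection*{The roots.} The next proposition is the main estimate.

\begin{proposition}\label{proposition: roots}
We have $a\leq (D+1)n/3$ if $\epsilon=0$, and $a\leq 2n/3$ if $\epsilon=1$. In both cases $\nu\leq9n$.
\end{proposition}

\begin{proof}
Let $r$ be a root of norm $m$, and put $W=r^\perp$. Let $\cK_r=\prod_q\cK_{r,q}$ be the stabiliser of $r$ in $\cK$, viewed as a subgroup of $\Un(W)(\A_f)$. The group $\SU(W)$ is the norm one group of an indefinite quaternion algebra over $\Q$, ramified at the primes where $W$ is anisotropic. The group $\cK_{r,q}\cap\SU(W)$ lies in the norm one group of a maximal order. Let $\mu_q$ be its index there, multiplied by $q-1$ if $W_q$ is anisotropic. The group $\SU(W)(\Q)\cap\cK_r$ contains $-1$, namely $-s_r$. By Eichler's area formula \cite[Chapter 39]{Voi21}, its image $\Delta_r^1\subseteq\Delta_r$ has area $\frac16\prod_q\mu_q$.

Since $r$ is a root, we have $2h(\Lambda,r)\subseteq m\cO\subseteq h(\Lambda,r)$. So at each prime $q$, either $h(\Lambda_q,r)=m\cO_q$, or $q=2$ and $h(\Lambda_2,r)=\frac m2\cO_2$.

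In the first case $\Lambda_q=\cO_qr\oplus\Lambda'_q$ orthogonally, and $\cK_{r,q}=\Un(\Lambda'_q)$. The Jordan decomposition of $\Lambda_q$ leaves the following possibilities.
\begin{enumerate}[(a)]
\item $q\neq D$ and $q\nmid m$. Then $\Lambda'_q$ is self-dual up to scaling of the form, and $\mu_q=1$.
\item $q\mid n$ and $q$ divides $m$ exactly once. Then $\Lambda'_q\simeq\langle1,q\rangle$ is the maximal integral lattice in an anisotropic plane, and $\mu_q=q-1$.
\item $q=D$ and $\epsilon=0$. Then $D\nmid m$ and $\Lambda'_D$ is self-dual. If it is anisotropic, then $\mu_D=D-1$. Otherwise $\SU(\Lambda'_D)$ is an Iwahori subgroup, as in \eqref{equation: Gamma0}, and $\mu_D=D+1$.
\item $q=D$ and $\epsilon=1$. A $\delta$-modular lattice has even rank, so $D\nmid m$ and $\Lambda'_D\simeq\delta\cO_De_1\oplus\cO_De_3$. Its special unitary group is $\SL_2(\Z_D)$, and $\mu_D=1$.
\end{enumerate}

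Consider the second case. If $n$ is odd, then $h(\Lambda_2,r)=\cO_2$, so $m$ has valuation $1$. If $n$ is even, then $h(\Lambda_2,r)=\cO_2$ would force the $e_2$-coordinate of $r$, and hence $m$, to be a unit. So $h(\Lambda_2,r)=2\cO_2$, and $m$ has valuation $2$. In both situations $r$ lies in an $\frac m2$-modular plane that is an orthogonal summand of $\Lambda_2$. By Hensel's lemma we can write
$$
\Lambda_2=\cO_2f_0\oplus(\cO_2f_1+\cO_2f_2),\qquad r=f_1+f_2,
$$
where $f_0$ has norm $1$ and is orthogonal to the isotropic vectors $f_1,f_2$, and $h(f_1,f_2)=m/2$. Put $r'=f_1-f_2$, which has norm $-m$, and consider the lattices
$$
J=\cO_2f_0\oplus\cO_2r',\qquad J'=\cO_2f_0\oplus\cO_2\tfrac{r'}2
$$
in $W_2$. The lattice $\Lambda_2$ is generated by $J$ and $(r+r')/2$. So every isometry $g$ of $W_2$ with $(g-1)J'\subseteq J$ lies in $\cK_{r,2}$. This gives the two remaining possibilities.
\begin{enumerate}[(a)]\setcounter{enumi}{4}
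\item $n$ is odd. Then $J$ is the maximal integral lattice in an anisotropic plane, and $J'$ is its dual. The whole of $\SU(W_2)$ acts linearly on $J'/J\simeq\F_4$, so $\mu_2\leq3$.
\item $n$ is even. Then $J'$ is self-dual and $2J'\subseteq J$, so $\mu_2\leq|\SL_2(\F_2)|=6$.
\end{enumerate}

This list shows that $m$ divides $2n$, and that $m$ determines the pair $(\Lambda_q,r)$ up to isometry for every $q$. Except in case (d), $\Lambda_q$ has an orthogonal summand of rank one inside $W_q$, so $\det\cK_{r,q}$ contains all units of norm one. In case (d), the diagonal isometries show that $\det\cK_{r,D}$ contains those that are $1$ modulo $\delta$. Hence $\pm\det\cK_r=\widehat\cO^1$. By Witt's theorem and \eqref{equation: strong approximation}, there is at most one $\Gamma$-orbit of roots of each norm. If $\epsilon=0$, then $-1\in\det\cK_r$, and so $\Delta_r^1$ has index $2$ in $\Delta_r$.

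We now sum over the divisors $m$ of $2n$. An odd prime $q\mid n$ contributes a factor $1+(q-1)=q$. The prime $2$ contributes at most $1+3=4$ if $n$ is odd, and at most $1+1+6=8$ if $n$ is even. Thus
$$
\sum_r\prod_{q\neq D}\mu_q\leq4n.
$$
Multiplying by $\frac16\cdot\frac{D+1}2$ if $\epsilon=0$, and by $\frac16$ if $\epsilon=1$, we obtain the bounds for $a$.

It remains to bound $\nu$. For a Fuchsian group, consider the number of elliptic points of order divisible by $3$, divided by the area. This ratio for $\Delta_r^1$ is at most the ratio for the norm one group of any Eichler order containing it, because the elliptic points of the latter have order $2$ or $3$. For an Eichler order of discriminant $N_1$ and squarefree level $N_2$, the number of elliptic points of order $3$ is
$$
\prod_{q\mid N_1}\Big(1-\Big(\frac{-3}q\Big)\Big)\prod_{q\mid N_2}\Big(1+\Big(\frac{-3}q\Big)\Big)
$$
by \cite[Chapter 39]{Voi21}. So the ratio is at most
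$$
6\prod_{q\mid N_1}\frac2{q-1}\prod_{q\mid N_2}\frac2{q+1}\leq12.
$$
If $\epsilon=0$, then by (c) we may take $D\mid N_1N_2$, and the ratio is at most $24/(D-1)$. An elliptic point of order exactly $3$ of $\Delta_r$ has $[\Delta_r:\Delta_r^1]$ preimages on $\Delta_r^1\backslash\DD_r$, all elliptic of order $3$. Lemma \ref{lemma: singularities} therefore gives $\nu\leq12a\leq8n$ if $\epsilon=1$, and $\nu\leq24a/(D-1)\leq9n$ if $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main} $ii)$]
A finite cover of a surface of general type is of general type. By Lemma \ref{lemma: lattices}, it suffices to treat $\Lambda=\Lambda_{n,\epsilon}$.

Lemma \ref{lemma: intersection} gives $L\cdot R=a/2$ and $R^2\geq-a$, and clearly $T\cdot R\geq0$. Using Lemma \ref{lemma: singularities}, we find
\begin{align*}
K_{\Xt}^2&=9L^2+T^2+\tfrac14R^2-3L\cdot R+T\cdot R-\tfrac13\nu\\
&\geq 3e+T^2-\tfrac74a-\tfrac13\nu .
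\end{align*}
By Lemma \ref{lemma: lattices} and Proposition \ref{proposition: roots}, the quantity $-T^2+\frac74a+\frac13\nu$ is at most
$$
n\Big(\frac12+\frac{7(D+1)}{12}+3\Big)\quad\text{if }\epsilon=0,\qquad
n\Big(\frac D2+\frac76+3\Big)\quad\text{if }\epsilon=1.
$$
Both are at most $7n(D+7)/12$. Hence
$$
K_{\Xt}^2>n\left(\frac{D^{5/2}}{391}-\frac{7(D+7)}{12}\right).
$$
For $D=43$ the first term in the bracket exceeds $31$ and the second is less than $30$. Their ratio increases with $D$, so $K_{\Xt}^2>0$ in all three cases. Similarly,
$$
K_{\Xt}\cdot L=e-\frac a4>n\left(\frac{D^{5/2}}{1173}-\frac{D+1}{12}\right)>0.
$$
By the Riemann--Roch theorem, the first inequality shows that $K_{\Xt}$ or $-K_{\Xt}$ is big. Since $L$ is nef, the second inequality rules out $-K_{\Xt}$. So $\Xt$ is of general type.
\end{proof}

\section{Families over $\Q$}\label{section: Q}

\begin{proof}[Proof of Corollary \ref{corollary: six}]
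The six fields occur by Theorem \ref{theorem: main} $i)$. Conversely, let $A$ be a polarised threefold over $\Q(s,t)$ with two moduli and geometric endomorphism algebra $M$. Its signature is $(2,1)$, and the Rosati involution, being positive, is conjugation. So Lemma \ref{lemma: specialisation} applies. By part $ii)$ of that lemma, $M$ occurs over $\Q$, and it has class number one by \cite[Corollary 1.2]{FG25}. By part $i)$, some Picard modular surface for $M$ is unirational over $\C$. Theorem \ref{theorem: main} $ii)$ then excludes $d=43,67,163$.
\end{proof}

What remains of \cite[Question 6.1]{FG25} is the following.

\begin{question}
Does any of $\Q(\sqrt{-43})$, $\Q(\sqrt{-67})$, $\Q(\sqrt{-163})$ occur over $\Q$?
\end{question}

By Theorem \ref{theorem: main} $ii)$, an example would give a point on a Picard modular surface of general type which is not a CM point and lies on none of its modular or Shimura curves.

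\end{document}
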